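\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Optimal Speed Bounds and a Large-Delay Dichotomy for Traveling Waves of a Degenerate Diffusion Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the traveling waves of $u_t=D(u^m)_{xx}-d(u)+b(u(t-r,x))$ with $m>1$, a convex death rate $d$ and a unimodal birth rate $b$. We show that for all delays the minimal speed is of exact order $(1+L(r))/(1+r)$, where $L$ is an explicit nondecreasing function determined by $m$ and $d$. Above a speed of the same order there is exactly one wave. If $L$ is unbounded, then for every $b$ and all large delays the sharp wave is unique and is the slowest wave, as conjectured by Xu, Ji, Mei and Yin, and each larger speed carries exactly one wave. If $L$ is bounded, the conjecture fails for a suitable $b$ and all $r\ge1$. When $d(u)\sim\delta u^p$, the minimal speed is of order $1/r$, $(\ln r)/r$ or $r^{-(m+p-2)/(2p-2)}$ according as $p<m$, $p=m$ or $p>m$. In the last two cases we find the leading constant, which is independent of $b$.
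\end{abstract}

\section{Introduction}

This paper deals with the speeds and the number of traveling waves of
\begin{equation}\label{main}
u_t=D(u^m)_{xx}-d(u)+b(u(t-r,x)),\qquad x\in\mathbb R,\ t>0,
\end{equation}
where $m>1$ and $D,r>0$. The unknown is the density of adults in a population whose mobility grows with crowding, and $r$ is the maturation time. Typical birth rates $b$ are the unimodal functions of Nicholson and of Mackey and Glass. Typical death rates are $d(u)=\delta u$ and $d(u)=\delta u^2$. Since the diffusion degenerates at $u=0$, a wave is either \emph{sharp}, that is, zero on a half-line, or \emph{smooth}, that is, positive everywhere.

Without delay, the slowest wave is sharp and all faster waves are smooth, a fact that goes back to Aronson \cite{Aronson}. Smooth waves with delay were constructed in \cite{HJMY,XJMY18}. For monotone $b$, Xu, Ji, Mei and Yin proved that the sharp wave is unique, that it has the minimal speed $c_*$, and that $c_*$ is the spreading speed \cite{XJMYvar,XJMYdoubly,XJMYspread}. The monotone dependence of $c_*$ on $r$ is studied in \cite{MXY}.

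The work closest to ours is \cite{XJMY}, by the same four authors, where $b$ is unimodal. They show that smooth waves exist above an unspecified speed $\hat c$, that a sharp wave exists for some speed $c_0$, and that no wave exists below a speed $\dot c\sim\mu_0/r$. They conjecture that the sharp wave is unique, that $c_0=c_*$, and that all smooth waves are faster \cite[Remark 2.2]{XJMY}. For linear diffusion, bounds on the minimal speed in terms of the delay are given in \cite{AV}, and uniqueness theorems for non-monotone waves in \cite{ATV,ST}. The difficulties caused by a unimodal $b$ when the speed is not linearly determined are discussed in \cite{HKNT}.

We determine the best possible order of all three speeds $\dot c$, $c_0$ and $\hat c$, under the hypotheses of \cite{XJMY} and uniformly in $r$. The order $1/r$ turns out to be correct only when mortality at low densities is strong enough, and we give the exact condition. The same condition decides the conjecture for large delays: it holds for every birth rate if and only if $rc_*\to\infty$. For example, when $d(u)=\delta u^2$ we obtain
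\[
c_*\sim \mathrm{const}\cdot r^{-m/2}\quad(1<m<2),\qquad
c_*\sim\sqrt{\frac D\delta}\,\frac{\ln r}{r}\quad(m=2),\qquad
c_*\asymp\frac1r\quad(m>2),
\]
and the conjecture holds at large delays for every $b$ exactly when $m\le2$.

We take from \cite{XJMY,XJMYvar} the shooting from the sharp edge, the phase transform, and the comparison of phase curves in the range where $b$ increases. Our treatment of the leading edge follows ideas of \cite{TTT}. For uniqueness we also use sliding, as in \cite{TPT}, and a ratio limit of the kind used in \cite{CG}. To these we add three ingredients. The first is a two-sided comparison of the shift $cr$ with the distance that a profile without births needs to climb from the level $d(v)+v/r$ to the level $v$. The second is an integrated comparison argument, which carries the order of two profiles through the range where $b$ decreases once $c+cr$ is large. The third is a birth rate with a narrow peak, which destroys this order when $cr$ stays bounded.

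Section 2 states the results. Sections 3, 4 and 5 treat existence, nonexistence and uniqueness. Section 6 derives the asymptotic formulas, and Section 7 constructs equations with several sharp waves.

\section{Main results}

As in \cite{XJMY}, we assume throughout that
\begin{equation}\label{Hd}
d\in C^2([0,\infty)),\qquad d(0)=0,\qquad d'(s)>0,\quad d''(s)\ge0\quad(s>0),
\end{equation}
and that $b\in C^1([0,\infty);[0,\infty))$ satisfies, for some $s_M,\kappa>0$,
\begin{equation}\label{Hb}
\begin{gathered}
b\text{ is strictly increasing on }[0,s_M]\text{ and strictly decreasing on }[s_M,\infty),\\
b(0)=0,\qquad b'(0)>d'(0),\qquad b'(\kappa)<d'(\kappa),\\
d(s)<b(s)\le b'(0)s\ \text{ on }(0,\kappa),\qquad b(s)<d(s)\ \text{ on }(\kappa,\infty).
\end{gathered}
\end{equation}
We put $\zeta_2=d^{-1}(\max b)\ge\kappa$. Writing $t$ for the wave variable, the profile of a solution $\phi(x+ct)$ with $c>0$ satisfies
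\begin{equation}\label{tw}
D(\phi^m)''(t)=c\phi'(t)+d(\phi(t))-b(\phi(t-cr)),\qquad t\in\mathbb R.
\end{equation}
We use the semi-wavefronts of \cite{XJMY} and call them waves for short.

\begin{definition}
A \emph{wave} is a bounded continuous distributional solution $\phi\ge0$ of \eqref{tw} with $\phi(-\infty)=0$ and $\liminf_{t\to\infty}\phi(t)>0$, which is nondecreasing either on $\mathbb R$ or on some $(-\infty,t_0]$ with $\phi(t_0)>\kappa$. It is \emph{sharp} if its zero set is a half-line, and \emph{smooth} if $\phi>0$. Waves that differ by a shift are identified. We denote by $c_*(r)$ the infimum of the speeds of waves.
\end{definition}

For $0<r\le\infty$ define
\begin{equation}\label{L}
d_r(s)=d(s)+\frac sr,\qquad \lambda_r(s)=\Big(\frac{s^m}{d_r(s)}\Big)^{1/2},\qquad
L(r)=\sup_{0<v\le1}\int_{d_r(v)}^{v}\lambda_r(s)\,\frac{ds}s,
\end{equation}
where the integral is taken to be $0$ if $d_r(v)\ge v$. Then $L(r)\le2\sqrt r/(m-1)$, and $L(r)$ increases to $L(\infty)\in[0,\infty]$ as $r\to\infty$. Note that $L$ does not involve $b$.

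\begin{theorem}[Optimal bounds for the speeds]\label{th1}
There is a constant $C=C(m,b,d)>1$ such that the following holds for all $D,r>0$, with
\[
\gamma(r)=\sqrt D\,\frac{1+L(r)}{1+r}.
\]
\begin{itemize}
\item[(i)] There is no wave with speed $c\le\gamma(r)/C$.
\item[(ii)] For each $c\ge C\gamma(r)$ there is exactly one wave, and it is smooth.
\item[(iii)] There is a sharp wave, and every sharp wave has speed in $(\gamma(r)/C,\,C\gamma(r))$.
\end{itemize}
\end{theorem}

\begin{theorem}[Dichotomy for large delays]\label{th2}\leavevmode
\begin{itemize}
\item[(i)] Let $L(\infty)=\infty$. Then for every $b$ we have $rc_*(r)\to\infty$, and there is $r_0=r_0(m,b,d)$ with the following property. For $r\ge r_0$, a wave with speed $c$ exists if and only if $c\ge c_*(r)$. It is unique, sharp for $c=c_*(r)$, and smooth for $c>c_*(r)$.
\item[(ii)] Let $L(\infty)<\infty$. Then $c_*(r)\asymp1/r$ as $r\to\infty$ for every $b$. Moreover, there is a function $b$ satisfying \eqref{Hb} such that, for every $r\ge1$, there are sharp waves with at least three different speeds, and a smooth wave slower than two of them.
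\end{itemize}
\end{theorem}

Recall that $d$ is \emph{regularly varying of index $p$} if $d(xs)/d(s)\to x^p$ as $s\to0^+$ for every $x>0$. For $p>m$, let $\chi$ be the positive solution of $\chi'=1+mx^{m+p-1}/\chi$ with $\chi(0^+)=0$, and set
\[
\ell=\ell_{m,p}=\int_0^\infty\frac{mx^{m-1}}{\chi(x)}\,dx<\infty,\qquad
\alpha=\frac{m+p-2}{2(p-1)}\in\Big(\frac12,1\Big).
\]

\begin{theorem}[Asymptotics of the minimal speed]\label{th3}
Let $d$ be regularly varying of index $p$, and let $r\to\infty$.
\begin{itemize}
\item[(i)] If $p<m$, then $L(\infty)<\infty$.
\item[(ii)] If $p=m$ and $L(\infty)=\infty$, then $c_*(r)\sim m\sqrt D\,L(r)/r$.
\item[(iii)] If $p>m$, then $L(\infty)=\infty$ and $c_*(r)\sim\ell^\alpha(Ds_r^{m-1}/r)^{1/2}$, where $s_r>0$ solves $rd(s_r)=s_r$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
If $d(s)\sim\delta s^p$ as $s\to0^+$, then for every $b$, as $r\to\infty$,
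\[
c_*\asymp\frac1r\quad(p<m),\qquad
c_*\sim\sqrt{\frac D\delta}\,\frac{\ln r}r\quad(p=m),\qquad
c_*\sim\sqrt{D\delta}\,\Big(\frac{\ell}{\delta r}\Big)^{\alpha}\quad(p>m).
\]
Case (i) of Theorem \ref{th2} occurs if and only if $p\ge m$.
\end{corollary}

\begin{remark}
The border between the two cases lies within the class $p=m$. If $d(s)=s^m|\ln s|^q$ near $0$, the integral in \eqref{L} with $r=\infty$ is of order $|\ln v|^{1-q/2}$. Hence $L(\infty)=\infty$ exactly when $q<2$.
\end{remark}

\begin{remark}
By \cite[Theorem 2.5]{XJMY}, if $b'(\kappa)<0$, no wave with $c>c_\kappa(r)$ is eventually monotone, where $rc_\kappa(r)$ has a finite limit. So if $L(\infty)=\infty$ and $b'(\kappa)<0$, then for large $r$ no wave at all is eventually monotone, the sharp one included. In \cite{XJMY} this conclusion was reached for specially shaped $b$ with $-b'(\kappa)$ large.
\end{remark}

\begin{remark}
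Outside cases (ii) and (iii) of Theorem \ref{th3} we obtain the order of $c_*$ but not an asymptotic equivalent. In particular, we do not prove that $rc_*(r)$ converges when $L(\infty)<\infty$.
\end{remark}

\section{Existence of traveling wave solutions}

Rescaling $x$ multiplies all speeds by the same factor, so from now on $D=1$. We write $h=cr$, $w=\phi^m$ and $J=w'-c\phi$. Then $c(1+r)=c+h$, and \eqref{tw} reads
\begin{equation}\label{E}
J'=w''-c\phi'=d(\phi)-b(\phi(t-h)).
\end{equation}
For a continuous solution, $J$ and $w$ are $C^1$, and $\phi$ is $C^2$ where it is positive. Unless stated otherwise, constants $C$ are independent of $c$ and $r$. Put $\beta=\sup_{s>0}b(s)/s$, and fix $0<a<\min\{1,s_M,\kappa\}$ with $b(a)\le b(\zeta_2)$. By unimodality,
\begin{equation}\label{a}
b(s)\ge b(u)\qquad\text{for }0\le u\le a,\quad u\le s\le\zeta_2.
\end{equation}

\begin{lemma}\label{trap}
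Let $\phi\ge0$ be continuous on $[t_1-h,T)$ and a positive solution of \eqref{E} on $(t_1,T)$, with $T$ maximal. Suppose that $0<\phi(t_1)\le\kappa$, $w'(t_1^+)\le0$, and $b(\phi(s))\ge d(\phi(t_1))$ on $[t_1-h,t_1]$, with strict inequality somewhere. Then $\phi$ is nonincreasing on $[t_1,T)$, $T<\infty$, and $\phi(T^-)=0$.
\end{lemma}

\begin{proof}
For $t\le t_1+h$, the function $x=w(t_1)-w$ satisfies $x''=k_1x'+k_2x+g$. Here $k_1,k_2\ge0$ are locally bounded and $g=b(\phi(t-h))-d(\phi(t_1))\ge0$. Hence $x,x',x''\ge0$. If $T>t_1+h$, then $x'(t_1+h)>0$, and the hypotheses hold again at $t_1+h$ because $b>d$ on $(0,\kappa)$. By induction $w$ is concave, so it reaches zero in finite time.
\end{proof}

An \emph{orbit} is determined by the following data: a continuous nondecreasing function $\phi\ge0$ on some $(-\infty,\tau]$ with $0<\phi(\tau)<a$, and a slope $w'(\tau^+)\ge0$. We continue $\phi$ by the method of steps, as a positive solution of \eqref{E}, to a maximal interval $(\tau,T)$. The orbit \emph{escapes} if $\phi>\zeta_2$ somewhere. It \emph{collapses} if $T<\infty$ and $\phi(T^-)=0$. Otherwise we call it \emph{confined}. A confined orbit has $T=\infty$, since $J'$ is bounded.

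\begin{lemma}\label{orb}\leavevmode
\begin{itemize}
\item[(i)] An escaping orbit increases to infinity, and a collapsing orbit has $w'(T^-)<0$. Both escape and collapse persist under small changes of $c$ and of the data.
\item[(ii)] Suppose an orbit is nondecreasing up to $t_1>\tau$, with $w'(t_1)=0$ and $\phi(t_1)<\kappa$. Then it is nonincreasing after $t_1$ and collapses.
\item[(iii)] A confined orbit with $w'(\tau^+)>0$ either increases to $\kappa$, or is nondecreasing until it exceeds $\kappa$. It stays above $a$ after it first reaches $a$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) An escaping orbit has a point with $\phi>\zeta_2$ and $w'>0$, and $w''>0$ from there on. Escape persists by continuous dependence.

Let $\phi$ collapse. Then $\phi(T-h)>0$, for otherwise the delayed term would vanish on $(\tau,T)$ and $w$ would increase. So $J'<0$ near $T$. If $w'(T^-)=0$, then $J(T^-)=0$ and $w'=J+c\phi>0$ just before $T$, which is absurd. Thus $w'(T^-)<-2\sigma$ for some $\sigma>0$. All sufficiently close orbits therefore have a point where $J<-2\sigma$ and $w$ is as small as we please. Since $J'\le d(\phi)$, they keep $w'<-\sigma$ until they reach zero.

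(ii) Suppose that $\phi$ is nondecreasing up to $t_1>\tau$ and $w'(t_1)=0$. Then $w''(t_1)\le0$, so
\begin{equation}\label{crit}
b(\phi(t_1-h))\ge d(\phi(t_1)).
\end{equation}
If $\phi(t_1)\le\kappa$, unimodality gives $b(\phi(s))\ge d(\phi(t_1))$ on $[t_1-h,t_1]$. Lemma \ref{trap} applies unless equality holds throughout. In that case $\phi\equiv\kappa$ on $[t_1-h,t_1]$, and hence on $[t_1-h,\infty)$.

(iii) The limit of a bounded monotone solution is an equilibrium, so the proof of (ii) gives the first assertion. Suppose that monotonicity ends at $t_0<\infty$, and that $\phi$ first returns to $a$ at $t_2>t_0$. Let $s\in[t_2-h,t_2]$. If $\phi(s)\ge a$, then $b(\phi(s))\ge b(a)>d(a)$. Otherwise $t_0-h<s<t_0$, and \eqref{crit} gives $b(\phi(s))\ge b(\phi(t_0-h))\ge d(\phi(t_0))>d(a)$. By Lemma \ref{trap} the orbit collapses, a contradiction.
\end{proof}

Since $0\le w\in C^1$, part (i) shows that every wave is a confined orbit, and we may choose $\tau$ with $w'(\tau)>0$ and $\phi(\tau)$ arbitrarily small. Conversely, a confined orbit with $w'(\tau^+)>0$ and $\phi(-\infty)=0$ that solves \eqref{E} on $\mathbb R$ is a wave. In particular every wave is sharp or smooth, and $\phi'>0$ on the part of its leading edge where $0<\phi<\kappa$.

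On an initial interval where $\phi>0$ and $\phi'>0$, let $X(u)$ be the inverse of $\phi$, and let $\psi(u)=w'(X(u))$ be the \emph{phase function}. Then
\begin{equation}\label{phase}
X'(u)=\frac{mu^{m-1}}{\psi},\qquad
\psi'(u)=c+\frac{mu^{m-1}}{\psi}\big[d(u)-b(\phi(X(u)-h))\big].
\end{equation}
Dropping the births leads to the problem
\begin{equation}\label{free}
\psi_c'=c+\frac{mu^{m-1}d(u)}{\psi_c},\qquad\psi_c(0^+)=0,\qquad\psi_c>0.
\end{equation}
The right-hand side decreases in $\psi_c$. So the solution is unique, and $0\le\psi_{c'}-\psi_c\le(c'-c)u$ for $c'>c$. It exists as the monotone limit of the solutions with positive initial values. With $F(u)=2m\int_0^us^{m-1}d(s)\,ds$ we have $(\psi_c^2)'\ge F'$, and then $\psi_c'\le c+(\sqrt F)'$. Hence
\begin{equation}\label{bounds}
\max\{cu,\sqrt{F(u)}\}\le\psi_c(u)\le cu+\sqrt{F(u)},\qquad u^md(u/2)\le F(u)\le2u^md(u).
\end{equation}
By \eqref{phase}, $(\psi-\psi_c)_+$ is nonincreasing. Every wave has $\liminf_{u\to0}\psi(u)=0$, and therefore
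\begin{equation}\label{below}
\psi\le\psi_c\qquad\text{on }(0,a].
\end{equation}

Let $S_c$ be the orbit that vanishes for $t\le0$ and is the inverse of $u\mapsto\int_0^ums^{m-1}\psi_c^{-1}ds$ for small $t>0$. It solves \eqref{E} across $t=0$, depends continuously on $c$, and has phase function $\psi_c$ as long as $t\le h$. By uniqueness for \eqref{free}, a sharp wave with speed $c$ exists if and only if $S_c$ is confined, and it then equals $S_c$.

\begin{proposition}\label{smooth}
If $S_c$ escapes, there is a smooth wave with speed $c$.
\end{proposition}

\begin{proof}
For small $\tau>0$ and $\theta\in[0,1]$, take the data $\theta S_c+(1-\theta)S_c(\tau)$ on $(-\infty,\tau]$ and $w'(\tau^+)=\theta\psi_c(S_c(\tau))$. The orbit escapes for $\theta=1$, and it collapses for $\theta=0$ by Lemma \ref{trap}. So it is confined for some $\theta\in(0,1)$. Shift this orbit so that it first reaches $a$ at $t=0$, and let $\tau'<0$ be its new starting time. Then
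\[
\phi\le S_c(\tau)\ \text{ on }(-\infty,\tau'],\qquad
0\le w'\le\psi_c(\phi)\ \text{ on }(\tau',0],\qquad
a\le\phi\le\zeta_2\ \text{ on }[0,\infty),
\]
and $J'$ is uniformly bounded on $(\tau',\infty)$.

Along a sequence $\tau\to0$, we have $\tau'\to t_*\in[-\infty,0)$ and the orbits converge locally uniformly. The limit solves \eqref{E} for $t>t_*$. If $t_*$ is finite, the limit vanishes for $t\le t_*$ and has $w'(t_*^+)=0$. So in both cases it solves \eqref{E} on $\mathbb R$. It is nondecreasing for $t\le0$, and its limit at $-\infty$ is an equilibrium in $[0,a]$, hence $0$. By Lemma \ref{orb} it is a wave. It is not sharp, because $S_c$ escapes.
\end{proof}

To decide when $S_c$ escapes we use the two lengths
\[
\mu(u,v)=\int_u^v\frac{ms^{m-1}}{\psi_c(s)}\,ds,\qquad \nu_r(u,v)=\int_u^v\lambda_r(s)\,\frac{ds}s,
\]
both taken to be $0$ if $u\ge v$. Since $\psi_c$ and $d_r$ increase,
\begin{equation}\label{local}
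v^m/\psi_c(v)\le2\mu(v/2,v),\qquad\lambda_r(v)\le C\nu_r(v/2,v).
\end{equation}

\begin{lemma}\label{escape}
Let $0<\eps\le1/2$ and $A>0$. Suppose that for each $v\in(0,A]$ there is $u\in(0,v/2]$ with
\[
\max_{[0,u]}b\le\frac{\eps}{4m}\,d_r(v),\qquad\mu(u,v)\le(1-\eps)h.
\]
Then $S_c$ increases up to the level $A$, and its phase function satisfies $\psi>(1-\eps)\psi_c$ on $(0,A]$.
\end{lemma}

\begin{proof}
Put $\theta=1-\eps$. Near $0$ we have $\psi=\psi_c$. Suppose that $v\le A$ is the first level with $\psi(v)=\theta\psi_c(v)$. Then $X(v)-X(u)\le\mu(u,v)/\theta\le h$, so $S_c(X(v)-h)\le u$. By \eqref{local}, $v^m/\psi_c(v)\le2\theta h$. Hence, at $v$,
\[
\psi'-\theta\psi_c'\ge\eps c+\frac{mv^{m-1}}{\theta\psi_c}\Big[(1-\theta^2)d(v)-\frac{\eps}{4m}d_r(v)\Big]
\ge\eps c-\frac{\eps v^m}{4\theta r\psi_c}\ge\frac{\eps c}2.
\]
This is impossible at a first contact from above.
\end{proof}

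\begin{lemma}\label{lengths}\leavevmode
\begin{itemize}
\item[(i)] For each $A>0$ we have $\sup_{(0,A]}\lambda_r\le C_A(1+L(r))$ for $0<r\le\infty$.
\item[(ii)] If $h\ge\sup_{(0,v]}\lambda_r$, then $\mu(u,v)\le m2^m\nu_r(u/2,v/2)$.
\item[(iii)] We always have $\nu_r(u,v)\le3\mu(u,v)+2h/(m-1)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $s\ge1$ or $d_r(s)\ge s/2$, then $\lambda_r(s)\le C_A$. Otherwise \eqref{local} gives $\lambda_r(s)\le CL(r)$.

(ii) We use \eqref{bounds}. If $d(s/2)\le s/(2r)$, then
\[
s^m/\psi_c(s)\le rs^{m-1}/h\le2^m\lambda_r(s/2)^2/h\le2^m\lambda_r(s/2).
\]
Otherwise $\psi_c(s)^2\ge s^md_r(s/2)/2$, which gives the same bound. Now integrate.

(iii) Put $R(s)=(rs^{m-1})^{1/2}\ge\lambda_r(s)$. The set $\{R\le h\}$ contributes at most $2h/(m-1)$ to $\nu_r$. Where $R>h$, \eqref{bounds} gives $\psi_c/s^m\le h/R^2+\sqrt2/\lambda_r\le3/\lambda_r$.
\end{proof}

\begin{proposition}\label{upper}
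There is $C_1$ such that $S_c$ escapes whenever $c+h\ge C_1(1+L(r))$.
\end{proposition}

\begin{proof}
Let $A=\zeta_2+1$. If $r\le1$, then $c\ge C_1/2$. At a first level $v\le A$ with $\psi(v)=cv/2$, \eqref{phase} would give $\psi'\ge c-2m\beta A^{m-1}/c>c/2$ for large $C_1$. So there is no such level, and $S_c$ reaches $A$.

If $r\ge1$, then $h\ge C_1(1+L(r))/2$. Fix $k\in(0,1)$ with $\beta k\le1/(8m)$ and $kd_1(v)\le v/2$ on $(0,A]$, and take $u=kd_r(v)$. By Lemma \ref{lengths}(i),
\[
\nu_r(u/2,v)\le L(r)+C\sup_{(0,A]}\lambda_r\le C(1+L(r)).
\]
Here we used that $v/u$ is bounded for $1\le v\le A$. For large $C_1$, Lemma \ref{lengths}(ii) gives $\mu(u,v)\le h/2$. Now Lemma \ref{escape} applies with $\eps=1/2$.
\end{proof}

\section{Nonexistence of traveling wave solutions}

Let $\phi$ be a wave or $S_c$. Integrating \eqref{E} from points $t_n\to-\infty$ with $w'(t_n)\to0$, we get
\begin{equation}\label{balance}
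\int_{-\infty}^t\big(b(\phi)-d(\phi)\big)\,ds=c\phi(t)-w'(t)+\int_{t-h}^tb(\phi)\,ds.
\end{equation}
For a wave we take $t=X(a)$ and use \eqref{bounds}--\eqref{local}. This gives
\begin{equation}\label{small}
\frac{a^m}{2(ca+\sqrt{F(a)})}\,\min_{[a/2,a]}(b-d)\le ca+hb(a).
\end{equation}
Hence $c+h$ is bounded below by a positive constant. The next lemma is the counterpart of Lemma \ref{escape}.

\begin{lemma}\label{necessary}
For each $\eps>0$ there is $K>1$, independent of $c$ and $r$, with the following property. If a wave with speed $c$ exists, then
\[
\mu(Kd_r(v),v)\le(1+\eps)h\qquad\text{whenever }0<v\le a\text{ and }Kd_r(v)\le v/2.
\]
\end{lemma}

\begin{proof}
Let $\beta_0=\inf_{(0,a]}b(s)/s>0$, $N=\beta_0K-1$, $u=Kd_r(v)$ and $l=\mu(u,v)$. We may assume $l>h$. By \eqref{below}, $X(v)-X(u)\ge l$. So on the interval $[X(v)-(l-h),X(v)]$ we have $u\le\phi(t-h)\le\phi(t)\le v$, and hence $J'\le-Nd_r(v)$. At the left end $J\le\sqrt{F(v)}$, and at the right end $J\ge-cv$. Therefore
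\[
N(l-h)\le\frac{cv+\sqrt{F(v)}}{d_r(v)}.
\]
We have $cv/d_r(v)\le h$. If $\sqrt{F(v)}>cv$, then \eqref{bounds} and \eqref{local} give
\[
\frac{\sqrt{F(v)}}{d_r(v)}\le\frac{2v^m}{\sqrt{F(v)}}\le\frac{4v^m}{\psi_c(v)}\le8l.
\]
In all cases $N(l-h)\le2h+8l$, and it suffices to take $K$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}(i)]
Suppose that a wave with speed $c$ exists, and take $K$ from Lemma \ref{necessary} with $\eps=1$. If $v\le a$ and $Kd_r(v)\le v/2$, then Lemma \ref{lengths}(iii) gives $\nu_r(Kd_r(v),v)\le Ch$, and \eqref{local} gives $\lambda_r(v)\le Ch$. For all other $v\in(0,1]$ we have $v/d_r(v)\le C$, so $\lambda_r(v)\le C$. Thus $\lambda_r\le C(1+h)$ on $(0,1]$.

In both cases, the part of $(d_r(v),v)$ on which $\nu_r$ has not yet been estimated has bounded logarithmic length. Hence $L(r)\le C(1+h)$. Together with \eqref{small} this gives $1+L(r)\le C(c+h)$.
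\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}(iii)]
For small $c$ there is no wave. So $S_c$ is not confined, and by Proposition \ref{smooth} it does not escape. Hence it collapses. For large $c$ it escapes. Both properties are open, so $S_c$ is confined for some $c$. The bounds follow from part (i) and Proposition \ref{upper}.
\end{proof}

\section{Uniqueness of sharp and smooth waves}

Choose $k,N>0$ such that, for $a\le v\le u\le\zeta_2$,
\[
\min\{u-v,\ d(u)-d(v)\}\ge k(u^m-v^m),\qquad b(u)-b(v)\le N(u^m-v^m).
\]
Put $\omega=\sqrt{k/2}$, and fix $H$ so large that
\begin{equation}\label{H}
kc\omega+k/2\ge Ne^{-\omega h}\qquad\text{whenever }c,h>0\text{ and }c+h\ge H.
\end{equation}
In this section $X_i$, $\psi_i$ and $w_i$ refer to a profile $\phi_i$ with speed $c_i$. We write $h_i=c_ir$ and $\Theta=X_2-X_1$.

\begin{lemma}[Comparison]\label{over}
Let $c_2\ge c_1$ and $c_1+h_1\ge H$. Let $\phi_1$ be a wave, and let $\phi_2$ be a wave or a shift of $S_{c_2}$. Suppose that, for some $u_0\in(0,a]$,
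\[
X_1(u_0)=X_2(u_0)=0,\qquad\psi_2(u_0)>\psi_1(u_0),\qquad\phi_2\le\phi_1\ \text{ on }[-h_2,0].
\]
Then $\phi_2$ escapes. In particular, it is not a wave.
\end{lemma}

\begin{proof}
\emph{Step 1: up to the level $a$.} Suppose that $\psi_2\ge\psi_1$ on $[u_0,u]$, where $u\le a$. We claim that
\begin{equation}\label{lag}
\phi_2(X_2(u)-s)\le\phi_1(X_1(u)-s),\qquad0\le s\le h_2.
\end{equation}
Let $v$ be the left-hand side. We may assume $v>0$. The function $\Theta$ is nonincreasing on $[u_0,u]$ and vanishes at $u_0$. If $v<u_0$, then $X_2(v)\in[-h_2,0)$, so $\Theta(v)\ge0$ by hypothesis. In all cases $\Theta(v)\ge\Theta(u)$. This means $X_1(v)\le X_1(u)-s$, which is \eqref{lag}.

Since $h_2\ge h_1$ and $b$ increases on $[0,a]$, the delayed term in \eqref{phase} is no larger for $\phi_2$ than for $\phi_1$. Hence $(\psi_2-\psi_1)'\ge-C(\psi_2-\psi_1)$, with $C$ depending on $\phi_1$ and $u_0$. So $\psi_2>\psi_1$ on all of $[u_0,a]$. By \eqref{lag} we may shift both profiles and assume $u_0=a$.

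\emph{Step 2: beyond the level $a$.} Suppose that $\phi_2$ does not escape. Put $z=w_2-w_1$ and $Z(t)=\int_0^tz$. For small $t>0$ we have $Z'>\omega Z>0$. As long as this holds, $a\le\phi_1\le\phi_2\le\zeta_2$, so $\phi_2$ does not collapse. Integrating \eqref{E} gives
\begin{align*}
z'(t)={}&z'(0)+c_2(\phi_2(t)-a)-c_1(\phi_1(t)-a)+\int_0^t\big(d(\phi_2)-d(\phi_1)\big)ds\\
&-\int_{-h_2}^{t-h_2}\big(b(\phi_2)-b(\phi_1)\big)ds
+\int_{-h_2}^{-h_1}\big(b(\phi_1(s+t))-b(\phi_1(s))\big)ds.
\end{align*}
The last integral is nonnegative by \eqref{a}, however $\phi_1$ oscillates. Also $b(\phi_2)\le b(\phi_1)$ on $[-h_2,0]$. Since $e^{-\omega t}Z$ increases, we obtain
\[
Z''>kc_1Z'+kZ-NZ((t-h_2)_+)\ge kc_1Z'+\big(k-Ne^{-\omega h_1}\big)Z.
\]
At a first time $t>0$ with $Z'=\omega Z$, \eqref{H} would give $(Z'-\omega Z)'>0$, which is impossible. Hence $z>\omega Z$ for all $t>0$, and $z$ grows exponentially. This contradicts $\phi_2\le\zeta_2$.
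\end{proof}

\begin{lemma}\label{faster}
Let $\phi_1$ be a wave with $c_1+h_1\ge H$. Then $S_{c_2}$ escapes for every $c_2>c_1$. If $\phi_1$ is smooth, this also holds for $c_2=c_1$.
\end{lemma}

\begin{proof}
At small levels, $\phi_2=S_{c_2}$ has $\psi_2=\psi_{c_2}\ge\psi_{c_1}\ge\psi_1$. Equality at a small level $u_0$ would force equal derivatives there. By \eqref{phase}, this requires $c_1=c_2$ and $\phi_1(X_1(u_0)-h_1)=0$, which is excluded. Shift the profiles so that $X_1(u_0)=X_2(u_0)=0$. Then $\Theta\ge0$ on $(0,u_0]$, so $\phi_2\le\phi_1$ for $t\le0$, and Lemma \ref{over} applies.
\end{proof}

\begin{lemma}\label{ratio}
Let $\phi$ be a smooth wave, and let $\Lambda>0$ solve $c\Lambda+d'(0)=b'(0)e^{-\Lambda h}$. Then $\phi(t+s)/\phi(t)\to e^{\Lambda s}$ as $t\to-\infty$, locally uniformly in $s$.
\end{lemma}

\begin{proof}
Here constants may depend on $c$ and $r$, and $t$ is near $-\infty$. Let $P(t)=\int_{-\infty}^t\phi$. By \eqref{balance} we have $P\le C\phi$ and $c\phi\le w'+\beta P(t-h)$. If $c\phi(t_1)>2\beta P(t_1)$, then $w'\ge c\phi/2$ on $[t_1,t_1+h]$, and so $\phi^{m-1}(t_1+h)\ge(m-1)ch/(2m)$. This is impossible near $-\infty$. Thus $P'=\phi\asymp P$, and $\phi(t+s)/\phi(t)$ stays bounded for bounded $s$.

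Let $t_n\to-\infty$. By Helly's theorem, a subsequence of $\phi(t_n+\cdot)/\phi(t_n)$ converges pointwise to a nondecreasing $y\ge0$ with $y(0)=1$. Since $m>1$, we have $w(t_n+\cdot)/\phi(t_n)\to0$ locally uniformly. Hence $cy'=-d'(0)y+b'(0)y(\cdot-h)$ in distributions. So $y$ is continuous, and the convergence is locally uniform.

The function $q=e^{-\Lambda s}y\ge0$ solves $q'=k_0(q(\cdot-h)-q)$ with $k_0>0$. Thus $q(s)+k_0\int_{s-h}^sq$ is constant, and $q$ is bounded. Its Fourier transform is supported in the set of real zeros of $i\xi+k_0(1-e^{-i\xi h})$, which is $\{0\}$. So $q$ is a bounded polynomial, and $q\equiv1$.
\end{proof}

\begin{proposition}\label{unique}
If $c+h\ge H$, there is at most one wave with speed $c$.
\end{proposition}

\begin{proof}
By Lemma \ref{faster}, it suffices to consider two smooth waves $\phi_1$ and $\phi_2$. If $\Theta$ is constant on $(0,a]$, they agree up to a shift on a half-line, and hence everywhere. Suppose that $\Theta$ is not constant.

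Let $I_u=[e^{-2\Lambda h}u,u]$. By Lemma \ref{ratio}, as $u\to0$ the oscillation of $\Theta$ on $I_u$ tends to $0$, and the time that each wave needs to cross $I_u$ tends to $2h$. So for small $u$, the function $\Theta$ takes on $(u,a]$ a value outside $\Theta(I_u)$. After exchanging the waves if necessary, this value is less than $\min_{I_u}\Theta$. Let $u_0>u$ be the first point where it is taken, and shift the waves so that $X_1(u_0)=X_2(u_0)=0$. Then $\Theta>0$ on $[e^{-2\Lambda h}u,u_0)$. Hence $\phi_2<\phi_1$ on $[-h,0)$, and $\psi_2(u_0)\ge\psi_1(u_0)$.

If $\psi_2(u_0)=\psi_1(u_0)$, then \eqref{phase} gives $\psi_2'(u_0)>\psi_1'(u_0)$. Then $\Theta'>0$, and so $\Theta<0$, just to the left of $u_0$, which is false. Therefore Lemma \ref{over} applies and $\phi_2$ escapes, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}(ii)]
Take $C\ge\max\{C_1,H\}$ and combine Propositions \ref{upper}, \ref{smooth} and \ref{unique}.
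\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}(i)]
By Theorem \ref{th1}, $rc_*(r)\to\infty$. So for large $r$ every wave has $c+h\ge H$. Let $c_0$ be the speed of a sharp wave. By Lemma \ref{faster}, a slower wave would force $S_{c_0}$ to escape. Hence $c_0=c_*(r)$. The same lemma shows that $S_c$ escapes for every $c>c_0$, so Proposition \ref{smooth} gives a smooth wave with speed $c$. Uniqueness follows from Proposition \ref{unique}.
\end{proof}

\section{The minimal speed for large delays}

We use three standard facts on a function $d$ that is regularly varying of index $p$ \cite[Theorems 1.5.2, 1.5.6 and 1.5.11]{BGT}.
\begin{itemize}
\item The convergence $d(xs)/d(s)\to x^p$ is locally uniform in $x$.
\item For $q<p$ and $A>0$, we have $d(xs)\ge C^{-1}x^qd(s)$ for $1\le x\le A/s$ (Potter's bound).
\item We have $F(s)\sim\frac{2m}{m+p}s^md(s)$ as $s\to0^+$ (Karamata's theorem).
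\end{itemize}

\begin{proof}[Proof of Theorem \ref{th3}]
We have $\lambda_\infty(s)=s^{(m-p)/2+o(1)}$ as $s\to0^+$. This gives (i). By Lemma \ref{lengths}(i), it also gives $L(\infty)=\infty$ for $p>m$. In the rest of the proof $c=c_*(r)$ and $r\to\infty$. By Theorems \ref{th1} and \ref{th2}(i), $S_c$ is a wave, $h\asymp L(r)\to\infty$, and $c\to0$.

\emph{The case $p>m$.} Define $u_c\to0$ by $u_c^{m-2}d(u_c)=c^2$, and put
\[
\chi_c(x)=\frac{\psi_c(u_cx)}{cu_c},\qquad e_c(x)=\frac{d(u_cx)}{d(u_c)}.
\]
Then $\chi_c'=1+mx^{m-1}e_c/\chi_c$ and $\chi_c\ge x$. Hence $|\chi_c-\chi|'\le mx^{m-2}|e_c-x^p|$, so $\chi_c\to\chi$ locally uniformly. Fix $q\in(m,p)$. By \eqref{bounds} and Potter's bound, $\chi_c^2\ge x^me_c(x/2)\ge C^{-1}x^{m+q}$ for $2\le x\le\zeta_2/u_c$. Moreover,
\[
\mu(u_cx_1,u_cx_2)=\frac{u_c^{m-1}}c\int_{x_1}^{x_2}\frac{mx^{m-1}}{\chi_c}\,dx.
\]
By dominated convergence, $\mu(0,\zeta_2)\sim\ell u_c^{m-1}/c$. Since $S_c\le\zeta_2$ has phase function $\psi_c$ for $t\le h$, we have $h\le\mu(0,\zeta_2)$.

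For the opposite bound, apply Lemma \ref{necessary} with $v=x_2u_c$ and $x_2$ fixed, noting that $Kd_r(v)/u_c\to0$. Then let $x_2\to\infty$ and $\eps\to0$. We conclude that $c^2r\sim\ell u_c^{m-1}$, that is, $rd(u_c)/u_c\to\ell$. The function $d(s)/s$ is increasing and regularly varying of index $p-1$, so $u_c/s_r\to\ell^{1/(p-1)}$. Hence $c^2\sim\ell^{2\alpha}s_r^{m-1}/r$, which is (iii).

\emph{The case $p=m$.} Let $A=\zeta_2+1$ and $\bar\lambda_r=\sup_{(0,A]}\lambda_r$. Fix $N>1$. For $s$ below some $s_N>0$ and for large $r$, we have $d_r(Ns)\le s$, and $d_r(xs)\le2x^md_r(s)$ for $1\le x\le N$. Hence
\[
L(r)\ge\nu_r(s,Ns)\ge\lambda_r(s)\,\frac{\ln N}{\sqrt2}.
\]
On $[s_N,A]$ the function $\lambda_r$ is bounded independently of $r$. As $N$ is arbitrary, $\bar\lambda_r=o(L(r))=o(h)$.

Next we claim that, uniformly in $0<u<v\le A$,
\begin{equation}\label{munu}
|\mu(u,v)-m\nu_r(u,v)|\le o(1)\big(\nu_r(u,v)+h\big).
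\end{equation}
Fix a small $\eps>0$, and let $R(s)=(rs^{m-1})^{1/2}$ as before. Since $\lambda_r\le R$ and $s^m/\psi_c\le R^2/h$, the set $\{R\le\eps h\}$ contributes at most $C\eps h$ to both integrals. Choose $s_\eps$ so that $|F/(s^md)-1|\le\eps$ on $(0,s_\eps]$. The interval $[s_\eps,A]$ contributes a bounded amount. On the remaining set, $d/d_r=1-\lambda_r^2/R^2\to1$ and $h\lambda_r/R^2\to0$ uniformly. So there, by \eqref{bounds},
\[
\frac{\lambda_r\psi_c}{s^m}=\Big(\frac F{s^md_r}\Big)^{1/2}+O\Big(\frac{h\lambda_r}{R^2}\Big)=1+O(\eps)+o(1).
\]
This proves \eqref{munu}.

For fixed $k>0$ we have $\sup_{v\le A}\nu_r(kd_r(v),v)=L(r)+O(\bar\lambda_r)$. The same holds under the restrictions $v\le a$ and $kd_r(v)\le v/2$, because $v/d_r(v)$ is bounded for the excluded $v$. By \eqref{munu}, the corresponding suprema of $\mu(kd_r(v),v)$ both equal $(m+o(1))L(r)$.

With $k=K$, Lemma \ref{necessary} now gives $(1+\eps)h\ge(m+o(1))L(r)$. On the other hand, $S_c$ does not reach $A$. So Lemma \ref{escape}, with $u=kd_r(v)$ and $k$ small, gives $(1-\eps)h\le(m+o(1))L(r)$. As $\eps$ is arbitrary, (ii) follows.
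\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $p<m$ use Theorem \ref{th1}. For $p>m$ use $s_r\sim(\delta r)^{-1/(p-1)}$. Let $p=m$ and $s_0=r^{-1/(m-1)}$. On $(0,1]$ we have $\lambda_r(s)\le\min\{C,(s/s_0)^{(m-1)/2}\}$, and $\lambda_r(s)\to\delta^{-1/2}$ when $s\to0$ and $s/s_0\to\infty$. Also $d_r(v)\asymp v^m$ for $s_0\le v\le1$. Therefore
\[
\sqrt\delta\,L(r)=\max_{s_0\le v\le1}\ln\frac v{\max\{v^m,s_0\}}+o(\ln r)=\frac{\ln r}m+o(\ln r).\qedhere
\]
\end{proof}

\section{Equations with several sharp waves}

We prove Theorem \ref{th2}(ii). Its first assertion follows from Theorem \ref{th1}. Assume $L(\infty)<\infty$ and $r\ge1$. In this section, constants $C$ depend only on $m$ and $d$.

The birth rate will have a narrow peak just above the level $1$. After one delay, the peak pushes $S_c$ back down. For one speed the orbit recrosses the peak quickly and then escapes. For a larger speed it lingers in the peak, and this makes it collapse.

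On $[0,1]$ we take
\begin{equation}\label{bleft}
b(s)=b_0(s)+\frac{\vartheta Ns}{\vartheta+Ns},\qquad b_0(s)=\frac{2d(1)s}{1+s},
\end{equation}
with $N>0$ and $0<\vartheta\le1$. This function is concave and increasing, and $b'(0)=2d(1)+N$. On $(0,1)$ we have $d<b_0<b<b_0+\vartheta$, and $b(1)>b_0(1)=d(1)$.

\begin{lemma}\label{slopes}
There are constants $0<h_-<h_+$ and $\bar\sigma>0$, depending only on $m$ and $d$, with the following property. Let $b$ satisfy \eqref{Hb} and \eqref{bleft}, with $\vartheta$ small in terms of $N$. Let $r\ge1$ and $0<\sigma_1<\sigma_3<\bar\sigma$. Then there is an interval $[c_1,c_3]\subset[h_-/r,h_+/r]$ on which $S_c$ increases up to the level $1$. Its slope $\sigma(c)=\psi(1)$ at that level is continuous, and
\[
\sigma(c_1)=\sigma_1\le\sigma(c)\le\sigma_3=\sigma(c_3).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lengths}(i), $\lambda_r\le\lambda_\infty\le C$ on $(0,1]$. Fix $k_0\in(0,1)$ with $2d(1)k_0\le1/(16m)$. Then $k_0d(v)\le v/2$ and $\nu_\infty(k_0d(v)/2,v)\le C$ for $v\le1$. Let $k=\min\{k_0,1/(8mb'(0))\}$. There is $v_N\in(0,1)$ such that
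\[
\nu_\infty(kd(v)/2,v)\le2L(\infty)+1\qquad\text{for }v\le v_N.
\]
Indeed, if $d'(0)>0$, then $\nu_\infty(0,v)\to0$. If $d'(0)=0$, then $d(d(v))\le kd(v)/2$ for small $v$.

Take $u=kd(v)$ for $v\le v_N$, and $u=k_0d(v)$ for $v_N<v\le1$. If $\vartheta\le d(v_N)/(16m)$, then $b(u)\le d(v)/(8m)$ in both cases. Now apply Lemma \ref{lengths}(ii) and Lemma \ref{escape} with $\eps=1/2$ and $A=1$. They give $h_+=h_+(m,d)$ such that, for $c_+=h_+/r$, the orbit $S_{c_+}$ reaches $1$ with slope greater than $\bar\sigma=\sqrt{F(1)}/2$.

Let $U$ be the set of $c$ for which the phase function of $S_c$ is defined and positive on $(0,1]$. It is open, and $\sigma$ is continuous on it. For $c\in U$, inequality \eqref{small} holds with $1/2$ in place of $a$. Since $c\le h$ and $b_0\le b\le b_0+1$, this gives $h\ge h_-(m,d)>0$.

Let $(c_-,c_+]$ be the largest interval of this form in $U$. We claim that the infimum of $\sigma$ on it is $0$. Suppose not, and let $c\downarrow c_-$. By \eqref{balance}, the time that $S_c$ needs to climb from a fixed small level to $1$ stays bounded. So $S_{c_-}$ is nondecreasing up to the level $1$ and has positive slope there. By Lemma \ref{orb}(ii), $c_-\in U$, which contradicts maximality. The lemma now follows from the intermediate value theorem.
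\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}(ii)]
\emph{Step 1: the birth rate.} For $y\ge-1$ write
\[
B(y)=b\big((1+y)^{1/m}\big)-d(1),\qquad f(y)=d\big((1+y)^{1/m}\big)-d(1).
\]
We choose small positive numbers $\rho$, $\eps$, $\eta$ in this order, each small in terms of $m$, $d$ and the previous ones. Then we set $N=3\eps^4/\eta$, and take $\vartheta\le\eta$ as in Lemma \ref{slopes}. Extend \eqref{bleft} to a $C^1$ function with $B'>0$ on $[0,\eta/2)$ and $B'<0$ on $(\eta/2,\infty)$, such that
\begin{gather*}
\int_0^\eta B\,dy=\eps^4,\qquad B\le\frac{3\eps^4}\eta,\qquad B\ge\frac{\eps^4}\eta\ \text{ on }\Big[\frac\eta2,\frac{2\eta}3\Big],\\
B>f\ \text{ on }[0,\eta/2],\qquad|B+\rho|\le\eta\ \text{ on }[\eta,\infty).
\end{gather*}
On $[0,\eta]$, a smoothed triangle of height close to $2\eps^4/\eta$ will do. Since $\max b\le b'(0)$, the function $b$ satisfies \eqref{Hb}, with $1<s_M<\kappa$. It does not depend on $r$.

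Apply Lemma \ref{slopes} with $\sigma_1=\eps^3$ and $\sigma_3=\eps^2$. For $c\in[c_1,c_3]$, shift $S=S_c$ so that it first reaches $1$ at $t=0$. Then $y=S^m-1$ satisfies
\begin{equation}\label{y}
y''=cS'+f(y)-B(y(t-h)),\qquad y(0)=0,\quad y'(0)=\sigma\in[\eps^3,\eps^2].
\end{equation}
Here $S'=y'/(mS^{m-1})$, $h_-\le h\le h_+$ and $c\le h_+$. Below, $o(1)$ refers to $\eta\to0$ with $\rho$ and $\eps$ fixed, uniformly in $r$ and $c$.

\emph{Step 2: the orbit up to time $2h$.} For $t\le0$ we have $y\le0$ and $y''\ge d'(1)y-\vartheta$. Integrating backward gives $y\ge-C\sigma$ on $[-h,0]$. Hence $-C\sigma\le B(y(t-h))\le\vartheta$ on $[0,h]$. On that interval \eqref{y} gives $\sigma/2\le y'\le C\sigma$ and $|y''|\le C\sigma$.

So $y$ reaches $\eta$ at a time $t_\eta=o(1)$, with slope $\sigma+o(1)$ on the way. Since $B\ge-2\rho$ for $y\ge0$, the integrals of $B(y)$ and of $|B(y)|$ over $[0,t_\eta]$ both equal $\eps^4/\sigma+o(1)$. At $t_1=h+t_\eta$ we therefore have
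\[
\sigma/C\le y(t_1)\le C\sigma,\qquad y'(t_1)=-\eps^4/\sigma+O(\sigma),
\]
and $y>\eta$ on $(t_\eta,t_1]$.

On $[t_1,2h]$ the equation is $y''=cS'+f(y)+\rho+O(\eta)$, with initial data of size $O(\eps)$. The solution $Y$ with zero data and no error term has $0\le Y,Y'\le C\rho$ and $\rho\le Y''\le C\rho$. By Lipschitz dependence on the data,
\begin{equation}\label{convex}
\rho/2\le y''\le C\rho\ \text{ on }[t_1,2h],\qquad y(2h)\ge\rho/C,\qquad y'(2h)\ge\rho/C.
\end{equation}
The minimum $n(c)$ of $y$ on $[t_1,2h]$ is continuous in $c$. It is attained at a point $t_*\le t_1+C\eps/\rho$. From the data at $t_1$ and \eqref{convex},
\[
n(c_1)\le C\eps^3-\frac{\eps^2}{C\rho}\le-\eps^2,\qquad
n(c_3)\ge\frac{\eps^2}C-\frac{C\eps^4}\rho>\eta.
\]
Hence $n(c_2)=\eta/2$ for some $c_2\in(c_1,c_3)$.

\emph{Step 3: $S_{c_1}$ escapes.} At the points of $[t_1,2h]$ where $y\ge0$, \eqref{convex} gives $y'^2\ge\rho(y-n(c_1))\ge\rho\eps^2$. So during $[h,2h]$ the orbit spends a time at most $2\eta/(\eps\sqrt\rho)$ in $\{0\le y\le\eta\}$. Outside this set $B\le\vartheta$. Hence
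\[
\int_h^{2h}B_+(y)\,dt\le6\eps^3/\sqrt\rho+\vartheta h\le y'(2h)/2.
\]
For $t\ge2h$, as long as $y'>0$, we have $y>\eta$ and $B(y)<0$. So \eqref{y} gives $y'(t)\ge y'(2h)/2$ for all $t\ge2h$, and the orbit escapes.

\emph{Step 4: $S_{c_2}$ collapses.} Now $t_*$ is an interior minimum with $y(t_*)=\eta/2$. By \eqref{convex} and the smallness of $\rho$, we have $\eta/2\le y\le2\eta/3$ on $[t_*,t_*+\sqrt\eta]\subset[h,3h/2]$. Thus
\[
\int_h^{3h/2}B_+(y)\,dt\ge\eps^4/\sqrt\eta.
\]
Since $y>0$ on $(0,2h]$, we have $B(y)\ge-2\rho$ on $[-h,2h]$. Integrate \eqref{y}. For $t\le3h$, as long as the orbit exists and $y\le1$,
\[
y'(t)\le\sigma+Cy_+(t)+C\int_0^ty_+\,ds+2\rho t-\int_{-h}^{t-h}B_+(y)\,ds.
\]
Gronwall's inequality gives $y\le C\rho<1$ on this range. If the orbit existed up to $3h$, we would have $y'\le C-\eps^4/\sqrt\eta$ on $[5h/2,3h]$. For small $\eta$ this contradicts $|y|\le1$. So the orbit collapses.

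\emph{Step 5: conclusion.} The orbit $S_c$ collapses for small $c$, escapes at $c_1$, collapses at $c_2>c_1$, and escapes for large $c$. By Lemma \ref{orb}(i), each of the intervals $(0,c_1)$, $(c_1,c_2)$ and $(c_2,\infty)$ contains the speed of a sharp wave. By Proposition \ref{smooth}, there is a smooth wave with speed $c_1$.
\end{proof}

\end{document}
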